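\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\bigskip\bigskip\bigskip
\centerline{\Large \bf Open $E_8\times E_8$ Strings}
\bigskip\bigskip\bigskip

\begin{abstract}
Polchinski argued that the $SO(32)$ heterotic string can have endpoints, whereas the $E_8\times E_8$ string cannot end at an ordinary point and remains a global string after smooth compactification. We show that the $E_8\times E_8$ string can nevertheless both end and break. In ten dimensions a single string ends at the tip of a cone over $S^4\times S^4$, where we give its boundary condition explicitly. In four dimensions we determine, for any gauge bundle on any simply connected Calabi-Yau manifold, how many strings can end on a monopole. The answer always agrees with Polchinski's stability conjecture. One family of line bundle vacua contains global strings, Aharonov-Bohm strings and breakable strings. In the last case the monopole can be taken to be smooth except at one copy of the ten-dimensional cone point.
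\end{abstract}
\end{titlepage}
\baselineskip = 17pt

\section{Stability of heterotic strings}

Whether a fundamental string can survive as a cosmic string depends on the charges it carries. Ref.~\cite{Pol} sorted long strings by what can be measured far from the core:
\begin{itemize}
\item
A {\it global} string is surrounded by the gradient of a winding scalar.
\item
An {\it Aharonov-Bohm} string has no long-range field, but gives a phase to some state that is neutral under the massless gauge fields.
\item
A {\it quasi-Aharonov-Bohm} string gives phases only to charged states, and a {\it local} string gives none.
\end{itemize}
It was conjectured there that in string theory the last two kinds can always break. For the $SO(32)$ heterotic string this requires endpoints, and they were found. The gauge field around the endpoint has $\int_{S^8}{\rm Tr}\,F^4\neq0$, and the surplus of left-moving world-sheet fermions escapes into spacetime as gauginos.

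The conclusion for $E_8\times E_8$ was the opposite, for three reasons. There is no suitable gauge field on $S^8$. In a smooth compactification, a $U(1)$ that absorbs the universal axion appeared to shift an internal axion as well, so that the string stays global, as it is in the simplest vacua~\cite{Witcos}. And in M theory nothing seemed able to absorb the charge at the edge of the membrane. A footnote left open the possibility of an endpoint at a singularity.

The $SO(32)$ endpoint has since been identified with a nonsupersymmetric 0-brane whose throat has an exact world-sheet description~\cite{KOTY,KTY}. The corresponding list of branes for $E_8\times E_8$ consists of a 4-brane and a 7-brane, with no 0-brane~\cite{BGT,KOTY,KTY,Carving}. The flow of fermions into spacetime has been applied to heterotic instantons~\cite{AGKLR} and to boundaries of spacetime~\cite{AUW}; the latter paper mentions singular $E_8\times E_8$ endpoints but does not construct one. The four-dimensional argument has been used in work on cosmic strings in heterotic M theory~\cite{Buch}.

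We will see that only the first of the three reasons survives. Our results are these.
\begin{enumerate}
\item
A single $E_8\times E_8$ string can end on a Ricci-flat cone over $S^4\times S^4$. There are exactly 24 gaugino zero modes, and they have the quantum numbers needed for a linear boundary condition that preserves the continuous symmetries of the configuration.
\item
Every compactification on a simply connected Calabi-Yau manifold, with any gauge bundle and no five-branes, has an integer $N_0\geq0$, given by eq.~(\ref{N0}). The string is global if $N_0=0$. Otherwise $n$ strings can end on a monopole if and only if $N_0$ divides $n$, and this is also exactly when no neutral state detects them. The selection rule conjectured in ref.~\cite{Pol} thus holds for the fundamental string in all these vacua.
\item
There are classically supersymmetric vacua with $N_0=0,1,2,3,4,6$. In particular the $E_8\times E_8$ string need not be global, and a single string can break. The monopole on which it breaks needs no singularity other than one cone point of the type in item 1. When the one-loop $D$-term is cancelled, the string acquires a coaxial vortex and the two break together, as they do for $SO(32)$.
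\end{enumerate}

We use the criteria of ref.~\cite{Pol} for a string to end: the Kalb-Ramond field must obey its Gauss law and Bianchi identity, and the chiral modes of the string must be matched by chiral modes in spacetime. The arguments are made in the low energy theory. We do not solve the string equations at the cone point or compute a decay rate.

Several ingredients are known. The string tadpole on an eight-manifold appears in refs.~\cite{SVW,Witflux,FGLR}, and strings made from two instantons are reviewed in ref.~\cite{DKL}. The four-dimensional axion couplings were derived in ref.~\cite{BHW}. Ref.~\cite{BMW} placed the same line bundle in both $E_8$ factors in order to keep hypercharge massless, and we borrow that device for a different purpose. Anomalous $U(1)$s that shift only the universal axion are familiar in $E_8\times E_8$ orbifolds~\cite{KN}. The general relation between breakable strings and completeness of the spectrum is discussed in refs.~\cite{BS,HMMRRV}.

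\section{The $E_8\times E_8$ heterotic string}

\subsection{Ten dimensions}

We divide field strengths by $2\pi$ and give the roots of $E_8$ length-squared two. The integral characteristic classes of the two gauge bundles and of the tangent bundle are then
\begin{equation}
a_i=\tfrac12 F_i\cdot F_i\quad(i=1,2)\ ,\qquad \lambda=\tfrac12p_1\ .
\end{equation}
For a bundle in the standard $SU(n)\subset E_8$ one has $a=-c_2$. We will need
\begin{equation}
{\rm ch}({\bf 248})=248+60a+6a^2+\tfrac13a^3+\ldots\ ,\qquad
\hat A=1-\frac{\lambda}{12}+\frac{7\lambda^2-p_2}{1440}+\ldots\ . \label{ch}
\end{equation}
The anomaly polynomial $I_{12}=\frac12[\hat A\,({\rm ch}\,T-2+{\rm ch}\,{\rm adj})]_{12}$ factorizes~\cite{GS} as $Z_4X_8$, with
\begin{align}
Z_4&=a_1+a_2-\lambda\ ,\nonumber\\
X_8&=\frac{a_1^2-a_1a_2+a_2^2}{6}-\frac{\lambda(a_1+a_2)}{12}+\frac{3\lambda^2-p_2}{48}\ . \label{X8}
\end{align}
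If a string couples as $2\pi\int B$, then $dH=Z_4$ and the Green-Schwarz term is $2\pi\int BX_8$, up to orientation conventions.

Let the angular directions around a point of space form a closed spin eight-manifold $M$. The Bianchi identity requires $a_1+a_2=\lambda$ in the cohomology of $M$. The Gauss law for $B$ requires that the net number of strings ending at the point be $N=\int_MX_8$. Using the first condition in the second,
\begin{equation}
N=30\,\hat A(M)-\frac12\int_Ma_1a_2\ . \label{N}
\end{equation}
This is an integer, because $a^2\equiv a\lambda$ mod 2 on a spin eight-manifold~\cite{Witflux}.

A zero mode of the Dirac operator on $M$ gives a fermion that moves only inward or only outward, according to its chirality. The gravitino and dilatino together count as a spinor valued in $TM$, whose index is $8\hat A(M)+\frac16\int(\lambda^2-p_2)$. By eq.~(\ref{ch}) each ${\bf 248}$ has index $248\hat A(M)+\int(6a_i^2-5a_i\lambda)$. The net number of radial Majorana-Weyl modes is therefore
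\begin{equation}
I=744\,\hat A(M)-12\int_Ma_1a_2=24\,\big(N+\hat A(M)\big)\ . \label{I}
\end{equation}
All the manifolds used below have $\hat A=0$. For these there are 24 modes for each string, which is the excess of left-movers on the world-sheet.

Eq.~(\ref{N}) restricts the possible endpoints. If $b_4(M)=0$ then $\int a_1a_2$, $\int\lambda^2$ and the signature all vanish. The signature theorem gives $\int p_2=0$, and so $N=0$. This excludes $S^8$ and every rational homology sphere. If the cone over $M$ is Ricci-flat, then $M$ has positive scalar curvature, $\hat A(M)=0$, and an endpoint requires that {\it both} gauge bundles be nontrivial. The bound $b_4\geq1$ is sharp. On $\HP^2$, with generator $z$ of $H^4$, one has $\lambda=z$ and $p_2=7z^2$, and the choice $(a_1,a_2)=(2z,-z)$ gives $N=1$.

The example that we can analyze completely is $M=S^4\times S^4$. The cone $dr^2+r^2ds_M^2$ is Ricci-flat when both spheres have radius $\sqrt{3/7}$. Let $\Sigma_\pm$ and $\Sigma'_\pm$ be the chiral spin bundles of the two spheres. They are $SU(2)$ instantons with classes $\pm\omega$ and $\pm\omega'$, where $\omega$ and $\omega'$ integrate to one. Form the real rank four bundles
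\begin{equation}
V_1=\Sigma_+\otimes\Sigma'_+\ ,\qquad V_2=\Sigma_-\otimes\Sigma'_-\ , \label{V}
\end{equation}
and embed $V_i$ in the $i$th gauge group through $Spin(4)\subset Spin(16)\to E_8$. Then
\begin{equation}
a_1=-a_2=\omega+\omega'\ ,\qquad N=\frac12\int_M(\omega+\omega')^2=1\ .
\end{equation}
{\it Exactly one string ends at the tip.} The gauge field solves the Yang-Mills equation on $M$, and hence on the cone. Its effect on the metric is of relative order $\alpha'/r^2$. The form $Z_4$ vanishes pointwise: $a_1$ cancels $a_2$, and the Pontryagin form of the cone is that of the conformally related space $\R\times S^4\times S^4$, which is zero.

Now let us find the zero modes. Each $E_8$ is broken to $Spin(12)$, and under $SU(2)\times SU(2)'\times Spin(12)$
\begin{equation}
{\bf 248}=({\bf 2},{\bf 2},{\bf 12})+({\bf 2},{\bf 1},{\bf 32})+({\bf 1},{\bf 2},{\bf 32}')
+({\bf 3},{\bf 1},{\bf 1})+({\bf 1},{\bf 3},{\bf 1})+({\bf 1},{\bf 1},{\bf 66})\ .
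\end{equation}
The square of the Dirac operator on $M$ is the sum of the squares on the two spheres, and an uncharged spinor on $S^4$ has no zero mode. Only the $({\bf 2},{\bf 2},{\bf 12})$ can therefore contribute. For the same reason there are no zero modes valued in $TM$, since each of its two summands is trivial along one sphere.

On one sphere, spinors valued in $\Sigma_\pm$ are differential forms:
$\Sigma_\pm\otimes\Sigma_\pm=\Lambda^0\oplus\Lambda^2_\pm$ and $\Sigma_\mp\otimes\Sigma_\pm=\Lambda^1$. The zero modes are the harmonic forms, so there is just one, the constant, and it has chirality $\pm$. It follows that $V_1$ and $V_2$ each have one real zero mode, and that both modes have positive chirality on $M$. We obtain exactly 24 fermions moving in the same radial direction,
\begin{equation}
\chi_i^a(t,r)\ ,\qquad i=1,2\ ,\quad a=1,\ldots,12\ ,
\end{equation}
in the vector representations of the two $Spin(12)$s.

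The string runs radially, at a point $p$ of $M$. In a physical gauge it carries two sets of sixteen current algebra fermions $\psi_i$. In the background~(\ref{V}) each set splits into four fermions $\psi_i^A$ valued in the fiber of $V_i$ at $p$, and twelve fermions $\psi_i^a$. The string also carries eight Green-Schwarz fermions $\theta$, which move oppositely to the $\psi$.

The relative chiralities are fixed as follows. After reduction on $M$, the anomaly of the $\chi$ is cancelled by the coupling $2\pi N\int B$, and the anomaly of the string is cancelled by its own coupling to $B$. The Gauss law says that these two couplings are opposite. The $Spin(12)$ anomalies are then opposite as well, so $\chi$ moves against $\psi$ and together with $\theta$. Next, $\theta$ is a Goldstino, and so has the same ten-dimensional chirality as the gaugino. For such a spinor the direction of radial motion determines the chirality along $M$. Thus $\theta$, like $\chi$, has positive chirality on $M$. But the positive chirality spin bundle of $M$ is
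\begin{equation}
(\Sigma_+\otimes\Sigma'_+)\oplus(\Sigma_-\otimes\Sigma'_-)=V_1\oplus V_2\ .
\end{equation}
Hence $\theta=(\theta_1^A,\theta_2^A)$ takes values in the same space as $(\psi_1^A,\psi_2^A)$, and at the endpoint we can impose
\begin{equation}
\psi_i^A=\theta_i^A\ ,\qquad \psi_i^a=\chi_i^a\ . \label{bc}
\end{equation}
This pairs 32 ingoing with 32 outgoing fermions, so it conserves energy. It preserves $Spin(12)\times Spin(12)$. It is defined at every $p$ by a natural isomorphism of bundles, so it is also covariant under the $Spin(5)\times Spin(5)$ rotations, accompanied by their action on the gauge bundle. The eight transverse bosons are nonchiral and can be given Neumann conditions. From each $E_8$, four fermions reflect back along the string and twelve leave it.

The two GSO projections are kept. They gauge the sign changes of $\psi_1$ and of $\psi_2$, each of which acts on sixteen fermions and is free of anomalies. We require these $\Z_2$ gauge transformations to be trivial at the endpoint. Gauging on a half-space in this way defines a topological interface between 32 free fermions and the $E_8\times E_8$ current algebra, transparent to the stress tensor and to the $SO(16)\times SO(16)$ currents. The full boundary condition is this interface placed against the wall~(\ref{bc}). Topological lines play a similar role in scattering from monopoles~\cite{vB}.

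We can now answer the objection from M theory. With $a_1+a_2=\lambda$, eq.~(\ref{X8}) becomes
\begin{equation}
X_8=\tfrac12G^2-\frac{p_2-\lambda^2}{48}\ ,\qquad G=\tfrac12(a_1-a_2)\ .
\end{equation}
This is the eleven-dimensional membrane charge density, and $G$ is the four-form flux that the boundary gauge fields induce in the bulk~\cite{HW,Witflux}. The gauge fields are confined to the boundaries, but $G=\omega+\omega'$ is present all along the interval. The Chern-Simons term therefore absorbs the charge along the whole edge of the membrane.

As for $SO(32)$, the gauge field energy $\int r^4dr$ converges at the tip and diverges at large distance. Here the topology at infinity is changed as well, so a string in flat ten-dimensional space does not break. Compactification can remove both obstacles.

\subsection{Four dimensions}

Let $X$ be a simply connected Calabi-Yau threefold with a background gauge field $(F_1,F_2)$ obeying the Bianchi identity. Let $K$ be the identity component of the subgroup of $E_8\times E_8$ that commutes with the holonomy. Write $\Lambda$ for its lattice of magnetic charges, the homomorphisms from $U(1)$ to a maximal torus of $K$. A generator $T=(T_1,T_2)$ of $K$ defines classes in $H^2(X;\R)$,
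\begin{equation}
\ell_i(T)=T_i\cdot F_i\ ,\qquad \ell(T)=\ell_1(T)+\ell_2(T)\ .
\end{equation}
These are invariant linear functions of $T$, so they vanish on the semisimple part of $K$. A four-dimensional field strength $f$ changes $a_i$ by $\ell_i(f)$ at linear order. From eq.~(\ref{X8}), with $\lambda=a_1+a_2$ on $X$,
\begin{equation}
Z_4\supset\ell(f)\ ,\qquad
\int_XX_8=\nu(f)\equiv\frac14\int_X\big(\ell_1(f)-\ell_2(f)\big)(a_1-a_2)\ . \label{nu}
\end{equation}
Thus $\ell$ gives the shifts of the internal axions, and $\nu$ gives the $Bf$ coupling, or equivalently the shift of the universal axion.

The argument of ref.~\cite{Pol} is that $\nu(T)\neq0$ implies $\ell(T)\neq0$. This is true for a generator that lies in one $E_8$. In general, however, the internal axions see the sum of $\ell_1$ and $\ell_2$, while the universal axion sees the difference. Define
\begin{equation}
\Lambda_0=\{m\in\Lambda:\ \ell(m)=0\}\ .
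\end{equation}

Consider a monopole of charge $m\in\Lambda$. It is surrounded by $M=S^2\times X$, on which the gauge bundles have classes $a_i+h\,\ell_i(m)$, where $h$ generates $H^2(S^2;\Z)$. In particular $\ell_i(m)$ is integral; note that $H^2(X;\Z)$ has no torsion. The Bianchi identity holds on $M$, with no five-branes attached, if and only if $m\in\Lambda_0$. Since $\hat A(S^2\times X)=0$, eq.~(\ref{N}) then gives the number of strings that end on the monopole as the integer
\begin{equation}
N=\nu(m)=\frac12\int_X\ell_1(m)\,(a_1-a_2)\ . \label{num}
\end{equation}
Define $N_0\geq0$ by
\begin{equation}
\nu(\Lambda_0)=N_0\,\Z\ . \label{N0}
\end{equation}
{\it Charge conservation allows $n$ strings to end on a monopole if and only if $n\in N_0\Z$.}

The fermion modes match whenever it does. By eq.~(\ref{I}) the monopole has a net $24\nu(m)$ radial modes. Their gauge anomalies match too. Turn on a background $f$ for the massless gauge fields that commute with $m$, so that $\ell(f)=\nu(f)=0$, and let $\lambda_2$ be the class $\lambda$ for the radial and time directions. The anomaly polynomial of the radial modes is
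\begin{equation}
\int_{S^2\times X}Z_4X_8=\nu(m)\big(\tfrac12f\cdot f-\lambda_2\big)+(m\cdot f)\,\nu(f)
=\nu(m)\big(\tfrac12f\cdot f-\lambda_2\big)\ ,
\end{equation}
which is cancelled by that of the $\nu(m)$ attached strings.

Next we compare with the charge that can be measured outside $n\neq0$ parallel strings. As in ref.~\cite{HN}, the strings may be dressed by a tube of total flux $\phi=\int f$. Only the abelian part of the flux matters, so we take $\phi\in\Lambda\otimes\R$. Suppose that $H$ has no long-range part. Integrating the Bianchi identity over the transverse plane times a two-cycle, and the Gauss law over the plane times $X$, we find for a suitable orientation
\begin{equation}
\ell(\phi)=0\ ,\qquad \nu(\phi)=n\ . \label{screen}
\end{equation}
Conversely, if these hold then the covariant gradient of every axion has zero circulation, and can be set to zero outside the tube. The kernel of $\ell$ is spanned by $\Lambda_0$. Therefore eqs.~(\ref{screen}) have a solution if and only if $N_0\neq0$, and {\it the string is global precisely when $N_0=0$.}

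Suppose then that $N_0\neq0$, and choose $m_0\in\Lambda_0$ with $\nu(m_0)=N_0$. We have
\begin{equation}
\Lambda_0=\Z m_0\oplus\Lambda_{00}\ ,
\end{equation}
where $\Lambda_{00}$ is the common kernel of $\ell$ and $\nu$. It spans the Cartan subalgebra of the massless gauge group. The solutions of eqs.~(\ref{screen}) are $\phi=(n/N_0)\,m_0$ modulo $\Lambda_{00}\otimes\R$. A neutral state has a charge $q\in\Lambda^*$ that vanishes on $\Lambda_{00}$, so on circling the strings it acquires the phase
\begin{equation}
\exp\big(2\pi i\,n\,q(m_0)/N_0\big)\ . \label{phase}
\end{equation}
This is trivial for all $q$ if $N_0$ divides $n$.

For the converse we need a neutral state with $q(m_0)=1$. The quotient $\Lambda/\Lambda_0$ embeds in the torsion-free group $H^2(X;\Z)$, so $\Lambda_0$ is a direct summand of $\Lambda$. The function $\nu/N_0$ on $\Lambda_0$ therefore extends to some $q\in\Lambda^*$. This $q$ vanishes on the coroots and so is a one-dimensional representation of $K$. Now $E_8\times E_8$ acts faithfully on its adjoint, so $K$ acts faithfully on the Kaluza-Klein modes of the gauge multiplet. Every irreducible representation of a compact group occurs in a tensor product of copies of a faithful representation and its dual. Some collection of these particles thus carries the charge $q$, and it sees the phase $e^{2\pi in/N_0}$.

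We conclude that {\it $n$ strings are invisible to distant neutral probes if and only if they can end on a monopole.} For $N_0\geq2$ the fundamental string is a $\Z_{N_0}$ Aharonov-Bohm string. For $N_0=1$ it is local or quasi-Aharonov-Bohm, and it can end.

What is inside the monopole? It cannot be smooth if $\nu(m)\neq0$, because $X_8$ is closed. We can find out which singularities suffice by a bordism argument. In the dimensions that concern us an $E_8$ bundle is classified by its class $a$, which is arbitrary. The second bundle is then fixed by $a_2=\lambda-a_1$. The topological choice of $H$ adds nothing, since any two choices differ by an element of $H^3(\,\cdot\,;\Z)$ and are related by a gauge transformation of the second bundle. The relevant group is therefore $\Omega_8^{Spin}(K(\Z,4))$. We use Stong's result~\cite{Stong} that its reduced part is $\Z^2$, so that the whole group is $\Z^4$. (Ref.~\cite{Debray} treats the version that includes exchange of the two $E_8$s.) As there is no torsion, a class is determined by its four characteristic numbers:
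\begin{equation}
\begin{array}{c|cccc}
 & \int\lambda^2 & \int p_2 & \int a_1\lambda & \int a_1^2\\ \hline
S^2\times X & 0 & 0 & w & 2\nu(m)+w\\
S^4\times S^4 & 0&0&0&2\\
\HP^2,\ a_1=z & 1&7&1&1\\
\HP^2,\ a_1=0 & 1&7&0&0
\end{array}
\qquad w=\int_X\ell_1(m)\,\lambda\ .
\end{equation}
In the first row we used $2a_1=(a_1-a_2)+\lambda$ on $X$. It follows that
\begin{equation}
[S^2\times X]=\nu(m)\,[S^4\times S^4]+w\,\big([\HP^2,z]-[\HP^2,0]\big)\ . \label{bord}
\end{equation}
By eq.~(\ref{N}), no strings end on these two $\HP^2$ cones. Every monopole can thus be filled in so that each string ends on its own copy of the cone~(\ref{V}).

The simplest case is $\nu(m)=1$ and $w=0$. There is then a smooth spin nine-manifold $W$, with gauge bundles obeying the Bianchi identity, that interpolates between $S^2\times X$ and $S^4\times S^4$. By connected sums and surgery on circles we can make $W$ connected and simply connected. Then $H_8(W)$ is generated by either boundary, and the Gauss law can be solved on $W$ with one string running from one boundary to the other. Remove a ball times $X$ from $\R^3\times X$, glue in $W$, and close it off with the tip of the cone. {\it The result is a monopole that is smooth except at one point, where the string ends with the boundary condition~(\ref{bc}).}

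This core has finite energy in the low energy theory, since $W$ is compact and the integral at the tip converges. Sweeping it around a circle in Euclidean $\R^4$ gives a history in which a hole opens in the world-sheet and the string breaks.

\section{Calabi-Yau examples}

It remains to show that $N_0=1$ occurs. Let $S$ be a del Pezzo surface of degree two, the plane blown up at seven general points, with exceptional curves $e_1,\ldots,e_7$ and anticanonical class $k$. Put $e=e_7$ and $\bar e=k-e$. The class $\bar e$ is also an exceptional curve, and
\begin{equation}
k\cdot k=2\ ,\qquad k\cdot e=k\cdot\bar e=1\ ,\qquad e\cdot e=\bar e\cdot\bar e=-1\ .
\end{equation}
Let $S'$ be a second such surface, whose classes we mark with primes. Take $X\subset S\times S'$ to be a general hypersurface in the class $k+k'$. This class is ample and has no base points. By the Bertini and Lefschetz theorems $X$ is a smooth, simply connected Calabi-Yau threefold, with $H_2(X;\Z)=H_2(S;\Z)\oplus H_2(S';\Z)$.

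The nonzero triple intersections are
\begin{equation}
\int_Xu\,v\,u'=(u\cdot v)(k'\cdot u')\ ,\qquad \int_Xu\,u'v'=(k\cdot u)(u'\cdot v')\ . \label{triple}
\end{equation}
Let $P$ and $P'$ be the pullbacks of the point classes of $S$ and $S'$. Then $uv=(u\cdot v)P$, $\int_XPu=0$ and $\int_XPu'=k'\cdot u'$, and similarly with the surfaces exchanged. A class in $H^4(X;\Z)$ is determined by its products with $H^2$, so eq.~(\ref{triple}) gives
\begin{equation}
kk'=2(P+P')\ ,\qquad ee'+\bar e\bar e'=P+P'\ ,\qquad
uu'=0\ \ {\rm if}\ \ k\cdot u=k'\cdot u'=0\ . \label{rel}
\end{equation}
Each surface has Euler number ten, and so by adjunction
\begin{equation}
\lambda=-c_2(X)=-(10P+10P'+kk')=-12(P+P')\ .
\end{equation}

The gauge bundles will be sums of line bundles. Three of these are common to the two $E_8$s:
\begin{equation}
x_1=e-e'\ ,\qquad x_2=\bar e-\bar e'\ ,\qquad x_3=k'-k\ .
\end{equation}
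They sum to zero, and by eq.~(\ref{rel})
\begin{equation}
\tfrac12(x_1^2+x_2^2+x_3^2)=-(ee'+\bar e\bar e'+kk')=-3(P+P')\ .
\end{equation}
For the others, define a triple $t_{(j)}$ of classes on $S$ for each $j\in\{0,2,3,4,6\}$:
\begin{align}
t_{(2l)}&=(s_l,\,-s_l,\,0)\ ,\qquad s_l=\sum_{c=1}^{l}(e_{2c-1}-e_{2c})\ ,\quad l=0,1,2,3\ ,\nonumber\\
t_{(3)}&=(e_1-e_2,\ e_2-e_3,\ e_3-e_1)\ .
\end{align}
The entries of $t_{(j)}$ sum to zero and are orthogonal to $k$, and half the sum of their squares is $-jP$. In the usual orthonormal coordinates on the $E_8$ lattice, take
\begin{align}
F_1&=\big(x_1,x_2,x_3;\ t_{(j)}+t'_{(j')};\ 0,0\big)\ ,\nonumber\\
F_2&=\big(x_1,x_2,x_3;\ t_{(6-j)}+t'_{(6-j')};\ 0,0\big)\ . \label{flux}
\end{align}
The entries are integral and sum to zero, so the fluxes are correctly quantized. The cross terms between $t$ and $t'$ vanish by eq.~(\ref{rel}), and
\begin{equation}
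a_1=-(3+j)P-(3+j')P'\ ,\qquad a_2=-(9-j)P-(9-j')P'\ .
\end{equation}
Thus $a_1+a_2=\lambda$, and no five-branes are needed. Also,
\begin{equation}
\int_XF_iP'=-\int_XF_iP=\Gamma\equiv(1,1,-2,0,0,0,0,0)\ . \label{Gamma}
\end{equation}
For the K\"ahler class $J=k+k'$ we have $J^2=6(P+P')$, so every line bundle has slope zero and admits a Hermitian Yang-Mills connection. These are the standard conditions for a classically supersymmetric vacuum.

The group $K$ contains a maximal torus of $E_8\times E_8$, so $\Lambda$ is the full root lattice. Eqs.~(\ref{nu}) and~(\ref{Gamma}) give
\begin{equation}
\nu(T)=\tfrac12(j-j')\,(T_1-T_2)\cdot\Gamma\ . \label{nuex}
\end{equation}
If $m\in\Lambda_0$ then $\int_X\ell(m)P'=0$ implies $m_2\cdot\Gamma=-m_1\cdot\Gamma$, so $\nu(m)$ is a multiple of $j-j'$. On the other hand the charge
\begin{equation}
m_1=-m_2=(1,0,0,0,0,0,0,1) \label{m}
\end{equation}
has $\ell_1=-\ell_2=x_1$. It lies in $\Lambda_0$ and has $\nu(m)=j-j'$. Therefore
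\begin{equation}
N_0=|j-j'|\ .
\end{equation}
On this one manifold we find global strings, Aharonov-Bohm strings of order 2, 3, 4 and 6, and, for example at $(j,j')=(4,3)$, {\it a single $E_8\times E_8$ string that breaks.} The monopole~(\ref{m}) has $w=-12\int_Xx_1(P+P')=0$. By eq.~(\ref{bord}), its core needs only one cone point.

Finally, a $U(1)$ with $\nu\neq0$ has a one-loop Fayet-Iliopoulos term~\cite{DSW}, and we should check that the conclusion survives the resulting shift of the vacuum. Including the tree level part, this term is proportional to $\int_X\ell(T)J^2+\epsilon\,\nu(T)$, where $\epsilon$ is of order $g_{\rm s}^2$~\cite{BHW}. The sign of $\epsilon$ will not matter. For $J=\tau k+\tau'k'$, eqs.~(\ref{Gamma}) and~(\ref{nuex}) show that its components in the two Cartan subalgebras are
\begin{equation}
\xi_{1,2}=\big[\,2(\tau'^2-\tau^2)\pm\tfrac12\epsilon(j-j')\,\big]\,\Gamma\ .
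\end{equation}
A small change of $\tau'/\tau$ sets either one to zero. The two choices leave a multiple of $\Gamma$ in the other $E_8$, with opposite signs.

We claim that each $E_8$ contains massless chiral fields
\begin{equation}
Y_b\in H^1\big(X,\cO(x_b-x_3)\big)\ ,\qquad b=1,2\ . \label{Y}
\end{equation}
Their charges are the roots $(1,0,-1,0,\ldots)$ and $(0,1,-1,0,\ldots)$, which sum to $\Gamma$. For one of the two choices, equal expectation values of $Y_1$ and $Y_2$ therefore cancel the remaining $D$-term. They are also $F$-flat, because any such pair defines a holomorphic bundle, an extension of $\cO(x_3)$ by $\cO(x_1)\oplus\cO(x_2)$.

To prove the claim, let $D=x_1-x_3=(e+k)-(e'+k')$. By the exact sequence for restriction to $X$, the group $H^1(X,D)$ maps onto the kernel of
\begin{equation}
H^2(S\times S',\ e-e'-2k')\longrightarrow H^2(S\times S',\ D)\ ,
\end{equation}
where the map is multiplication by the equation of $X$. The domain contains $H^0(S,e)\otimes H^2(S',-e'-2k')$. By Serre duality and Riemann-Roch this subspace has dimension $h^0(S',e'+k')\geq4$. Its image lies in
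\begin{equation}
\big(H^0(S,e)\cdot H^0(S,k)\big)\otimes H^2(S',-e'-k')\ ,
\end{equation}
which has dimension $h^0(S,k)\,h^0(S',e')=3$. The kernel is therefore nonzero. Replacing $e,e'$ by $\bar e,\bar e'$ gives the same result for $Y_2$.

In the shifted vacuum a string with no winding in the $Y_b$ is global. The flux~(\ref{m}), however, gives one unit to $Y_1$ and none to $Y_2$. For $(j,j')=(4,3)$, a fundamental string dressed with this flux and with a unit vortex in $Y_1$ is thus pure gauge at long distance. No internal axion winds around it. The monopole~(\ref{m}) ends the string and unwinds the vortex at once. This is just what happens in the $SO(32)$ example of ref.~\cite{Pol}.

\section{Discussion}

The two heterotic strings are more alike than they appeared. Each can be global, Aharonov-Bohm or breakable, depending on the vacuum, and each sends 24 fermions into spacetime at an endpoint. The difference is that the $E_8\times E_8$ endpoint needs nontrivial topology in the geometry and in both gauge groups. The vacua of section 3 are also a new test of the stability conjecture. Had the $E_8\times E_8$ string been unable to end, those with $N_0=1$ would have been counterexamples.

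There is a natural candidate for the string-scale description of the cone point. Refs.~\cite{KOTY,KTY} argue that the sigma model on $S^4$, with $\Sigma_+$ and $\Sigma_-$ coupled to two level one $SU(2)$ current algebras, has a mass gap, and that the flow removes the four fermions that realize these currents. Our background consists of two such spheres. The complement of the four $SU(2)$ root lattices in $E_8\oplus E_8$ is $D_6\oplus D_6$. Keeping the Neveu-Schwarz sector for both sets of fermions leaves the conjugacy classes $(0,0)$, $(v,v)$, $(s,s)$ and $(c,c)$, which make up the lattice $D_{12}^+$. This is the $Spin(24)/\Z_2$ theory found in those papers for the throat of the $SO(32)$ endpoint. It suggests that both strings end in the same throat, with our $({\bf 12},{\bf 1})+({\bf 1},{\bf 12})$ becoming the ${\bf 24}$. We have not established this, and nothing above depends on it.

We have also not determined the dynamical stability of the cone or the mass of the lightest monopole, which sets the lifetime of the string. The classification in section 2.2 should be extended to vacua with five-branes, and to manifolds with a fundamental group, where wound strings supply additional probe charges~\cite{WW}.

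\end{document}
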